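\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\De{\Delta}
\def\de{\delta}
\def\ka{\kappa}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\cP{\mathcal P}
\def\bE{\mathbb E}
\def\wh{\widehat}
\def\Var{\operatorname{Var}}

\title{Unimodality with monotone weights on corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count partitions in an $\ell\times m$ rectangle by size, with a weight
depending on the number of corners. Pak and Panova proved unimodality when the
weight is a binomial coefficient. We extend this to all nondecreasing weights,
and determine, up to finitely many rectangles, exactly when the extension
holds. As an application, we prove their conjecture on Gamma function weights
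for all large rectangles with $\ell,m-\ell\ge5$, and disprove it for all large
squares.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A finite sequence is \emph{unimodal} if it weakly increases up to some place and
weakly decreases afterwards. The property is easily lost when sequences with
different peaks are added, and most algebraic methods of proving it require
symmetry; see the survey~\cite{Sta}. In this paper we prove it for a large
family of nonsymmetric sequences related to the $q$-binomial coefficients.

Let $\cP_n(\ell,m)$ be the set of partitions of $n$ with at most $\ell$ parts,
each at most~$m$. Let $v(\la)$ be the number of distinct part sizes of~$\la$,
which is the number of \emph{corners} of its diagram. For a weight
$f:\{0,1,2,\ldots\}\to\mathbb R_{\ge0}$, put
$$
F_f(n)\,=\,\sum_{\la\in\cP_n(\ell,m)} f\bigl(v(\la)\bigr),\qquad 0\le n\le \ell m .
$$
By conjugation we may assume $\ell\le m$. For $f=1$ these are the coefficients of
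$\binom{\ell+m}{\ell}_q$, which are unimodal by Sylvester's theorem~\cite{Syl}.
Pak and Panova \cite[Theorem~1.1]{PP1} proved that $F_f$ is unimodal for
$f(v)=\binom vr$.

Later work has mostly concerned $f=1$, where strict unimodality~\cite{PP2},
lower bounds for the differences~\cite{Dha,PP3,Zan} and asymptotics~\cite{MPP}
are known. For $f(v)=\binom vr$ the generating function is a shifted
$q$-trinomial coefficient (see~\cite{DK}), so that case reduces to Sylvester's
theorem. Recently Li~\cite{Li} treated a different statistic, for which the
generating function is a positive sum of $q$-binomial coefficients with a common
center. Our main result allows every nondecreasing weight.

\begin{thm}\label{t:main}
There is a constant $m_0$ with the following property. Let $1\le\ell\le m$ and
$m\ge m_0$. Then $F_f$ is unimodal for every nondecreasing $f\ge0$ if and only
if one of the following holds:
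\begin{enumerate}
\item[(i)] $\ell\ge5$ and $m-\ell\ge5$;
\item[(ii)] $m-\ell=3$ and $m$ is even;
\item[(iii)] $\ell=3$ and $m\equiv2\pmod 4$;
\item[(iv)] $\ell\le2$.
\end{enumerate}
\end{thm}

In these rectangles, for example, the number of $\la\in\cP_n(\ell,m)$ with
\emph{at least $r$ corners} is unimodal in $n$, for every~$r$. Monotonicity of
$f$ cannot be dropped: if $\ell\ge6$, the numbers of partitions with exactly one
corner begin $1,2,2,3,2,4$.

Our second result concerns the weights
$$
f_z(v)\,=\,\frac{\Gamma(v+z)}{\Gamma(v+1)\,\Gamma(z)}\,,\qquad z\ge1 .
$$
It is conjectured in \cite[\S7.6]{PP1} that $F_{f_z}$ is always unimodal. Since
$f_z$ is nondecreasing, Theorem~\ref{t:main} proves this for all real $z\ge1$ in
the rectangles (i)--(iv). For squares the conjecture is false, and it first
fails at $z=m^{3+o(1)}$.

\begin{thm}\label{t:gamma}
{\rm(a)} For every $\ve>0$ and all sufficiently large $m$, the sequence $F_{f_z}$
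is unimodal whenever $5\le\ell\le m$ and $1\le z\le m^{3-\ve}$.

{\rm(b)} For all sufficiently large $\ell=m$, the sequence $F_{f_z}$ is not
unimodal when $z=1+\lceil m^3/u^2\rceil$, where $u=\frac34\log m$.
\end{thm}

The proof of Theorem~\ref{t:main} rests on finding one window near $\ell m/2$
such that, for every $r$, the count with at least $r$ corners increases before
the window, is concave in it, and decreases after it. These three properties
survive positive combinations. Concavity comes from a local limit theorem. For
the tails, an induction first shows that the count increases over steps of some
fixed length~$d$. We then show that almost every partition contains a local
pattern which contributes a factor $1+q+\ldots+q^{d'-1}$ with $d'\ge d$. This
factor turns long steps into steps of length one.

Section~\ref{s:def} fixes the notation. In Section~\ref{s:main} we state the Main
Lemma, which is proved in Sections~\ref{s:center} and~\ref{s:tails}.
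Section~\ref{s:special} completes the proof of Theorem~\ref{t:main}, and
Section~\ref{s:gamma} proves Theorem~\ref{t:gamma}. The origins of the methods
and some open questions are discussed in Section~\ref{s:fin}.

\section{Definitions, notation and examples}\label{s:def}

\subsection{Sequences}
We extend sequences by zero and identify them with their generating polynomials
in~$q$. We write
$$
\De a(n)=a(n)-a(n-1),\qquad \wh a(n)=\sum_{j\le n}a(j),\qquad |a|=\sum_j a(j),
$$
and $(q)_i=(1-q)\cdots(1-q^i)$. The letters $c,C$ denote positive constants
which may change from line to line. Asymptotic statements refer to an arbitrary
sequence of parameters satisfying the hypotheses, and are therefore uniform. We
use several times that
\begin{equation}\label{e:super}
(1+cm/h)^{-ch}\ \text{ is smaller than every power of $m$, \ if $h\le m$ and $h\to\infty$.}
\end{equation}
To see this, consider $h\le\sqrt m$ and $h>\sqrt m$ separately.

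\subsection{Columns and corners}
Encode a partition $\la$ in the $\ell\times m$ rectangle by
$(x_0,\ldots,x_\ell)$, where $x_y$ is the number of columns of height~$y$. Thus
$\sum x_y=m$ and $|\la|=\sum yx_y$. The height $y$ is \emph{occupied} if $x_y>0$.
Let $J$ be one of the four intervals with $[1,\ell-1]\subseteq J\subseteq[0,\ell]$,
and let $v_J(\la)$ be the number of occupied heights in~$J$. Then
$v=v_{[1,\ell]}$. The other three intervals are needed for the induction.

A \emph{datum} is a quadruple $(\ell,m,J,r)$ with $r\le\min(|J|,m)$. We do not
assume $\ell\le m$ unless we say so. Let $G(n)=G_r(n)$ be the number of
$\la\in\cP_n(\ell,m)$ with $v_J\ge r$, and let $E_s(n)$ be the number with
$v_J=s$. Put
$$
\alpha=|J|-r,\quad \beta=m-r,\quad k=\alpha+\beta,\quad
\ka=\min(\ell,m,k),\quad N=\max(\ell,m).
$$
Replacing a negative $r$ by $0$ changes neither $G$ nor~$\ka$, and we do so
tacitly. Finally, let $n_J=\ell(m-1)/2$ if $J=[0,\ell-1]$, and $n_J=\ell m/2$
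otherwise.

Taking complements in the rectangle replaces $J$ by $\ell-J$ and $n$ by
$\ell m-n$. Conjugation exchanges $\ell$ and $m$, and turns $v_{[1,\ell]}$,
$v_{[0,\ell-1]}$, $v_{[0,\ell]}$, $v_{[1,\ell-1]}$ into $v_{[1,m]}$,
$v_{[0,m-1]}$, $v_{[1,m-1]}+1$, $v_{[0,m]}-1$, respectively. So it takes a datum
with $\ell,m\ge2$ to a datum with the same $G$, $\ka$ and~$N$.

\subsection{Marked corners}
Let $n_0(j)$ be the sum of the $j$ smallest elements of $J$, and let
$n_0=n_0(r)$. Marking $j$ occupied heights and deleting one column of each marked
height gives
\begin{equation}\label{e:P}
P_j\,:=\,\sum_\la\binom{v_J(\la)}{j}q^{|\la|}
\,=\,q^{n_0(j)}\binom{|J|}{j}_q\binom{\ell+m-j}{\ell}_q .
\end{equation}
Products of symmetric unimodal polynomials with nonnegative coefficients are
symmetric and unimodal~\cite{Sta}, so $P_j$ is symmetric and unimodal by
Sylvester's theorem. Its center is $(\ell m+j)/2$ for $J=[1,\ell]$, it is
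$(\ell m-j)/2$ for $J=[0,\ell-1]$, and it is $\ell m/2$ otherwise. The sequences
$G$ and $P_r$ have the same support, an interval starting at~$n_0$. For $r\ge1$,
inclusion--exclusion gives
\begin{equation}\label{e:IE}
G\,=\,\sum_{i=0}^{\min(\alpha,\beta)}(-1)^i\binom{r+i-1}{i}P_{r+i}.
\end{equation}

\subsection{An example}
For $\ell=3$, $m=4$ and $J=[1,3]$ we have
$$
G_2=q^3+2q^4+4q^5+3q^6+4q^7+3q^8+2q^9+2q^{10}+q^{11},
$$
which is neither symmetric nor unimodal. We will see that the dip in the middle
persists whenever $m=\ell+1\ge4$.

\section{Main Lemma}\label{s:main}

\noindent
Call a datum \emph{regular} if $\ell\le m$, $\ka\ge5$ and
$\max(\alpha,\beta)\ge4$. The last condition is automatic when $k\ge7$.

\begin{lemma}[Main Lemma]\label{l:main}
There is $\de\in(0,1/5]$ such that the following holds for every regular datum
with $J=[1,\ell]$ and $m$ sufficiently large. Put $a=\ell m/2-\de m$ and
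$b=\ell(m+1)/2+\de m$. Then
\begin{equation}\label{e:three}
\De G(n)\ge0\ \ (n\le a),\qquad \De^2G(n)\le0\ \ (a\le n\le b),\qquad
\De G(n)\le0\ \ (n\ge b).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} in case {\rm(i)}]
With $J=[1,\ell]$ and $f(-1)=0$, we have
\begin{equation}\label{e:mix}
F_f\,=\,\sum_{r=0}^{\ell}\bigl(f(r)-f(r-1)\bigr)\,G_r ,
\end{equation}
and the coefficients are nonnegative. Every datum here is regular, since
$\beta\ge m-\ell\ge5$. Hence $F_f$ satisfies \eqref{e:three}, and so it is
unimodal.
\end{proof}

\section{Estimates near the center}\label{s:center}

\noindent
In this section $\ell\le m$ and $m\to\infty$. The limit shape of $G$ is a spline
when $\ka$ is fixed, and a Gaussian when $\ka\to\infty$.

\subsection{Splines}
Let $B_\ka$ be the density of a sum of $\ka$ independent uniform variables on
$[-\frac12,\frac12]$. For $\ka\ge3$ it is even, and $B_\ka'>0$ on $(-\ka/2,0)$.
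For $\ka\ge5$ it is twice continuously differentiable, and
\begin{equation}\label{e:Bconc}
B_\ka''(x)=B_{\ka-2}(x+1)+B_{\ka-2}(x-1)-2B_{\ka-2}(x)<0\qquad\text{for } |x|\le\tfrac12 .
\end{equation}

\begin{lemma}\label{l:spline}
Consider regular data with $\ka$ fixed, and put $\mu=n_0+\ka m/2$. There is
$\gamma\in[1/\ka!,1]$ such that, for $j=0,1,2$ and uniformly in $n$,
$$
\De^jG(n)\,=\,\gamma\,m^{\ka-1-j}\Bigl(B_\ka^{(j)}\bigl(\tfrac{n-\mu}{m}\bigr)+o(1)\Bigr).
$$
Moreover $\mu\ge n_J-O(1)$, and $\mu=\ell(m+1)/2+O(1)$ if $J=[1,\ell]$.
\end{lemma}

\begin{proof}
It suffices to consider $t=n-n_0=O(m)$. We use partial fractions: in a fixed
rational function with poles at roots of unity, a pole of order $e$ contributes
$O(m^{e-1})$ to a coefficient of index $O(m)$, and the polynomial part
contributes $O(1)$. Note that $\lfloor\ka/2\rfloor\le\ka-3$.

Suppose that $\ka=k$, so that $\ell$ and $r$ are $m+O(1)$. By \eqref{e:P},
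$q^{-n_0}P_r$ is a product of $\ka$ factors $1-q^{m+O(1)}$, divided by
$(q)_\alpha(q)_\beta$. This denominator vanishes to order $\ka$ at $1$, and to
order at most $\lfloor\ka/2\rfloor$ elsewhere. Hence
$$
\De^jP_r(n)=\frac{1}{\alpha!\,\beta!\,(\ka-1-j)!}
\sum_{i=0}^\ka(-1)^i\binom\ka i(t-im)_+^{\ka-1-j}+O(m^{\ka-2-j}),
$$
which is the stated formula with $\gamma=1/(\alpha!\,\beta!)$. A term $i\ge1$ of
\eqref{e:IE} has a coefficient $O(m^i)$ and denominator
$(q)_{\alpha-i}(q)_{\beta-i}$. Its contribution to $\De^jG$ is
$$
O\bigl(m^i+m^{\ka-1-i-j}+m^{\lfloor\ka/2\rfloor-1}\bigr)=O(m^{\ka-2-j}),
$$
because $i\le\min(\alpha,\beta)\le\ka-4$ by regularity. The center of $P_r$ is
$\mu+O(1)$, which gives the claims about~$\mu$.

Suppose that $\ka=\ell$, so that $\mu=\ell m/2+O(1)$. Split $G$ according to the
set $Y\subseteq[0,\ell]$ of occupied heights. The set $Y=[0,\ell]$ contributes
$q^{\binom{\ell+1}2}\binom{m-1}{\ell}_q$, which is treated as above, with
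$\gamma=1/\ell!$. Any other $Y$ that occurs contributes
$$
q^{\sum_{y\in Y}y}\ \sum_{y\in Y}\frac{q^{y(m-1)}}{\prod_{y'\in Y\setminus\{y\}}(q^y-q^{y'})}\,.
$$
Each summand has a pole of order at most $\ell-1$ at $1$, and of order at most
$\lfloor\ell/2\rfloor$ at the other roots of unity. So its contribution is again
$O(m^{\ka-2-j})$.
\end{proof}

\subsection{A fixed number of corners}
Let $\varphi$ be the standard normal density, and put $s^*=\ell m/(\ell+m)$.
Note that $s^*\ge\ell/2$. Let $\mu_s$ be the average size of the partitions with
$v_J=s$.

\begin{lemma}\label{l:exact}
Suppose that $\frac45s^*\le s\le|J|$ and $\rho:=\min(\ell,m-s)\to\infty$. There
is $\si\asymp m\sqrt\rho$ such that, for $j=0,1,2$ and uniformly in $n$,
\begin{equation}\label{e:llt}
\De^jE_s(n)=|E_s|\,\si^{-j-1}\Bigl(\varphi^{(j)}\bigl(\tfrac{n-\mu_s}{\si}\bigr)+o(1)\Bigr).
\end{equation}
For $n=\mu_s+O(m)$ we have, more precisely,
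\begin{equation}\label{e:mode}
\De E_s(n)=|E_s|\,\si^{-3}\bigl(\varphi(0)(\mu_s-n)+o(m)\bigr).
\end{equation}
The mean $\mu_s$ equals $\frac{s}{2(s+1)}(\ell+1)(m+1)$ for $J=[1,\ell]$, equals
$\ell m$ minus this number for $J=[0,\ell-1]$, and equals $\ell m/2$ otherwise.
\end{lemma}

\begin{proof}
Let $Y_0$ be a uniform $s$-subset of $J$. Put $Y=Y_0\cup([0,\ell]\setminus J)$,
$p=|Y|$ and $M=m-s$. Let $(\xi_y)_{y\in Y}$ be a uniform nonnegative integer
vector with sum~$M$. The size of a uniform partition with $v_J=s$ is distributed
as
$$
X=\sum_{y\in Y_0}y+\sum_{y\in Y}y\,\xi_y .
$$
Let $\phi(\theta)=\bE\,e^{i\theta(X-\mu_s)}$, and put $V=M(M+p)/p^2$. We have
$p\asymp\ell$ and $\max(M,\ell)\asymp m$. Hence $pV\ge M\to\infty$ and
$V\ell^3\asymp Mm\ell\asymp m^2\rho$.

\smallskip\noindent\emph{Step 1: the central limit theorem.}
The $\xi_y$ are distributed as independent geometric variables of mean $M/p$
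and variance $V$, conditioned on their sum. Let $\chi$ be the characteristic
function of one such variable, centered at its mean. Then
$|\chi(t)|=g(t):=(1+4V\sin^2(t/2))^{-1/2}$. Write $\bar y$ for the average
of~$Y$. Since $X-\bE[X|Y]=\sum(y-\bar y)\xi_y$, the conditional characteristic
function of this variable is
$$
\phi_Y(\theta)=\frac{I(\theta)}{I(0)},\qquad
I(\theta)=\int_{-\pi}^{\pi}\prod_{y\in Y}\chi\bigl(t+\theta(y-\bar y)\bigr)\,dt .
$$
By Bernoulli's inequality,
\begin{equation}\label{e:g}
g(t)^{p/2}\le\bigl(1+pV\sin^2(t/2)\bigr)^{-1},\qquad\text{so}\quad
\int_{-\pi}^\pi g^{p/2}\,dt=O\bigl((pV)^{-1/2}\bigr).
\end{equation}
Put $Q=\sum_{y\in Y}(y-\bar y)^2$, so that $Q\asymp\ell^3$ for every $Y$.
Substitute $t=\tau/\sqrt{pV}$ and $\theta=u/\sqrt{QV}$. The third absolute central
moment of the geometric variable is $O(V+V^{3/2})$, so the Lyapunov ratio is
$O((pV)^{-1/2}+p^{-1/2})$, and the integrand tends to $e^{-(\tau^2+u^2)/2}$. For
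fixed $u$ the shifts $\theta(y-\bar y)$ are $O((pV)^{-1/2})$, so \eqref{e:g} gives
dominated convergence. Thus $I(0)\sim\sqrt{2\pi/(pV)}$ and
$\phi_Y(\theta)\to e^{-u^2/2}$, uniformly in~$Y$. By the law of large numbers,
$Q\sim p\ell^2/12$ in probability.

Next, $\bE[X|Y]=(1+M/p)\sum_{y\in Y_0}y+\text{const}$ has variance
$O(m^2(|J|-s))=O(m^2\rho)$. This is negligible if $|J|-s$ is bounded. If
$|J|-s\to\infty$, the sum of a uniform $s$-subset of $J$ is asymptotically
normal~\cite{MW}. Therefore $\phi(u/\si)\to e^{-u^2/2}$, where
$\si^2=Vp\ell^2/12+\Var\bE[X|Y]\asymp m^2\rho$.

\smallskip\noindent\emph{Step 2: decay.} We claim that
\begin{equation}\label{e:decay}
|\phi(\theta)|\le C(1+\si|\theta|)^{-10}+Cm^{-10}\qquad\text{for }|\theta|\le\pi .
\end{equation}
If $m\ge3\ell$, then $s\ge3\ell/5$, and $Y$ contains at least $\ell/10$ pairs
$\{y,y+1\}$. If $m<3\ell$, then $s\ge2\ell/5$, and the same holds with
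probability $1-O(e^{-c\ell})$ by Azuma's inequality. So it suffices to bound
$\phi_Y$ for such~$Y$.

Let $\|\cdot\|$ be the distance to $2\pi\mathbb Z$. For every $t$, at least $c\ell$
elements $y\in Y$ satisfy $\|t+\theta y\|\ge c\min(1,\ell|\theta|)$. For
$|\theta|\ge1/50$, this holds for one element of each pair $\{y,y+1\}$. For
$0<|\theta|<1/50$, put $\eta=\min(1,\ell|\theta|)/50$. The number of
$y\in[0,\ell]$ with $\|t+\theta y\|<\eta$ is at most
$(\ell|\theta|/2\pi+2)(2\eta/|\theta|+1)\le\ell/10+2$, whereas $p\ge2\ell/5$.

In $I(\theta)$, write each factor $g$ as $g^{1/2}g^{1/2}$. Bound one product by
its maximum, and the integral of the other by H\"older's inequality and
\eqref{e:g}. This gives
$$
|\phi_Y(\theta)|\le C\bigl(1+cV\min(1,\ell^2\theta^2)\bigr)^{-c\ell}.
$$
For $|\theta|\le14/\ell$, Bernoulli's inequality bounds this by
$C(1+\si^2\theta^2)^{-5}$. For $|\theta|>14/\ell$ and $M\ge m^{1/5}$ it is
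$O(m^{-10})$: use \eqref{e:super} if $M\ge\ell$, and the bound $Ce^{-cM}$ otherwise.

There remains the case $|\theta|>14/\ell$ and $M<m^{1/5}$. Here $p\sim m$, and $Y$
omits at most $M+1$ points of $[0,\ell]$. So
$w:=\frac1p\bigl|\sum_{y\in Y} e^{i\theta y}\bigr|\le(\pi/|\theta|+M+1)/p$. Now
$|\phi_Y(\theta)|=|h_M(e^{i\theta y}:y\in Y)|/h_M(1^p)$, where $h_M$ is the
complete symmetric function, and $h_M(1^p)\ge p^M/M!$. Expand $M!\,h_M$ in power
sums, as a sum over permutations of $M$ letters. At most $M^j$ permutations move
exactly $j$ letters, and their nontrivial cycles number at most $j/2$. Hence
$$
|\phi_Y(\theta)|\le\sum_{j=0}^M\Bigl(\frac{M}{\sqrt p}\Bigr)^jw^{M-j}
\le(M+1)\max\Bigl(\frac{7}{m|\theta|},\,m^{-1/4}\Bigr)^M .
$$
Since $7/(m|\theta|)\le1/2$, $\si\asymp m\sqrt M$ and $M\to\infty$, this proves
\eqref{e:decay}.

Formula \eqref{e:llt} now follows by dominated convergence from
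$$
\frac{\De^jE_s(n)}{|E_s|}=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{i\theta})^j
e^{-i(n-\mu_s)\theta}\phi(\theta)\,d\theta ,
$$
because $\si=O(m^{3/2})$.

\smallskip\noindent\emph{Step 3: approximate symmetry.} We claim that
\begin{equation}\label{e:im}
|\operatorname{Im}\phi(\theta)|\le C|\theta|\,m/\sqrt\ell .
\end{equation}
If $J=\ell-J$, then $X$ is symmetric about $\ell m/2$ and $\phi$ is real. By
complementation, we may therefore assume $J=[1,\ell]$. Write
$Y=\{0=y_1<\ldots<y_p\}$, where $p=s+1$, and put $y_{p+1}=\ell+1$. Then
$a_i=\xi_{y_i}+1$ and $b_i=y_{i+1}-y_i$ form independent uniform compositions of
$m+1$ and $\ell+1$ into $p$ parts, and $X=\sum_{j<i}a_ib_j$. Reversing both
compositions preserves $W=\sum a_ib_i$ and sends $X$ to $(\ell+1)(m+1)-W-X$. So
$X+W/2$ is symmetric about $(\ell+1)(m+1)/2$. We have
$\bE W=(\ell+1)(m+1)/p$, which gives the formula for~$\mu_s$. By exchangeability,
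$$
\Var W=\frac{p^2}{p-1}\Var(a_1)\Var(b_1)=O\Bigl(p\cdot\frac{m^2}{p^2}\cdot\frac{\ell^2}{p^2}\Bigr)=O(m^2/\ell).
$$
Thus $X-\mu_s$ differs from a symmetric variable by $(W-\bE W)/2$, and
\eqref{e:im} follows.

With $\omega=n-\mu_s-\frac12=O(m)$, the inversion formula reads
$$
\frac{\De E_s(n)}{|E_s|}=\frac1\pi\int_{-\pi}^\pi\sin\frac\theta2\,
\bigl(\cos(\omega\theta)\operatorname{Im}\phi-\sin(\omega\theta)\operatorname{Re}\phi\bigr)\,d\theta .
$$
The term with $\operatorname{Re}\phi$ gives $\si^{-3}(-\varphi(0)\omega+o(m))$. In
the other term, use \eqref{e:im} for $\si|\theta|\le\rho^{1/10}$ and
\eqref{e:decay} elsewhere. As $m/(\si\sqrt\ell)=O(1/\rho)$, the result is
$O(\si^{-2}\rho^{-7/10}+m^{-10})=o(m\si^{-3})$. This proves \eqref{e:mode}.
\end{proof}

\subsection{At least $r$ corners}
We now sum over $s\ge r$.

\begin{lemma}\label{l:typ}
Fix $\gamma\in(0,1)$ and let $\ka\to\infty$. All but a fraction $O(m^{-10})$ of the
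partitions counted by $G$ satisfy $v_J\ge(1-\gamma)s^*$ and $m-v_J\ge\ka/10$.
\end{lemma}

\begin{proof}
With $e=\ell+1-|J|$, we have $|E_s|=\binom{|J|}s\binom{m+e-1}{s+e-1}$, so
$$
\frac{|E_{s+1}|}{|E_s|}=\frac{(|J|-s)(m-s)}{(s+1)(s+e)}\,.
$$
Let $s\le(1-\gamma/2)s^*$. Since $(\ell-s^*)(m-s^*)=(s^*)^2$, the ratio is at least
$1+c$. It is also at least $cm/\ell$, and hence at least $1+cm/\ell$ for a smaller
$c$. By \eqref{e:super}, the values $s<(1-\gamma)s^*$ are negligible.

For $m-s\le\ka/5$ the ratio is at most $(\ka/3m)^2$. Also $m-r\ge(\ka-1)/2$,
because $|J|\le m+1$. So the values with $m-s<\ka/10$ are negligible too, again
by \eqref{e:super}.
\end{proof}

\begin{lemma}\label{l:gauss}
For all $C\ge1$ and $\de\in(0,1]$ there is $K$ such that, for $\ka\ge K$,
\begin{enumerate}
\item[(a)] $\De^2G(n)\le-m^{-5}|G|$ whenever $|n-\ell m/2|\le Cm$;
\item[(b)] $G(n)-G(j)\ge m^{-5}|G|$ whenever $\ell m/2-Cm\le n\le n_J-\de m$ and $j<n$.
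\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:typ} with $\gamma=\de/5$, it suffices to prove both inequalities
for $E_s$, with $cm^{-9/2}$ in place of $m^{-5}$, when $s\ge(1-\de/5)s^*$ and
$m-s\ge\ka/10$. Lemma~\ref{l:exact} applies to these~$s$. Its formula for the
mean gives $|\mu_s-\ell m/2|\le m$ and $\mu_s\ge n_J-\de m/2$.

Since $m=o(\si)$ and $\si=O(m^{3/2})$, part (a) follows from \eqref{e:llt}. For
$j=n-1$, part (b) follows from \eqref{e:mode}. By \eqref{e:llt}, the sequence $E_s$
is concave on $[\mu_s-\si/2,n]$, so $E_s(j)\le E_s(n-1)$ for $j<n$ in this
interval. For $j<\mu_s-\si/2$, the same formula gives $E_s(j)\le0.9\,E_s(n)$.
\end{proof}

\section{Monotonicity in the tails}\label{s:tails}

\noindent
Put $T=\ell m/2-N$. This threshold is invariant under conjugation, and
$T\le n_J-N/2$.

\subsection{The lowest coefficients}

\begin{lemma}\label{l:low}
Let $\ell\le m$, $m\ge8$ and $\ka\ge5$. For $0\le t\le m/4$ we have
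$\De G(n_0+t)\ge0$, with strict inequality if $t\ge11$. Moreover, there are
$i,j\ge0$ with $i+j\ge\ka$ such that
$G(n_0+t)\ge[q^t]\,\bigl((q)_i(q)_j\bigr)^{-1}$ for all these~$t$.
\end{lemma}

\begin{proof}
Suppose that $r>m/2$. A partition with $v_J>r$ has size at least $n_0+r$, so
$G=P_r$ in our range. By \eqref{e:P},
$G(n_0+t)=[q^t]\,((q)_\alpha(q)_\beta)^{-1}$. All claims follow, since
$\max(\alpha,\beta)\ge3$ and every $t\ge2$ is a sum of $2$'s and~$3$'s.

Suppose that $r\le m/2$. A partition of size at most $n_0+t$ with $v_J\ge r$ has at
most $r+t$ nonempty columns, so $x_0\ge2$. Raising one empty column to height $1$
is then an injection which does not decrease~$v_J$. For $t\ge11$ it is not onto.
Indeed, if $r\ge4$, add columns of heights $2$ and $3$ to the smallest partition
with $v_J=r$. The result has $x_1=1$ and $v_J=r$, so it is not in the image. If
$r\le3$, take a partition whose nonzero heights are exactly $2,3,4$. Finally,
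we can add to the smallest partition any columns of total size $t$ and heights
at most $\ell$. This gives the last claim with $(i,j)=(\ell,0)$.
\end{proof}

\subsection{Long steps}

\begin{lemma}\label{l:long}
There are constants $K_0,d,A$, with $d\ge12$ and $A\ge5$, such that every datum
with $\ka\ge K_0$ satisfies
$$
G(n)-G(j)\ \ge\ N^{-A}\,\wh G(n)\qquad\text{for } n\le T \text{ and } j\le n-d .
$$
\end{lemma}

\begin{proof}
Take $K_0\ge7$ from Lemma~\ref{l:gauss} with $C=2$ and $\de=1/2$. First let
$\ka=K_0$. By conjugation and Lemma~\ref{l:spline}, there is $A\ge5$ such that
$|G|\le N^A$ for all these data. We may assume $n\ge n_0$, and it suffices to show
that $G(n)>G(j)$. Note that $G(n)>0$, since the center of $P_r$ is at least~$T$.
By Lemmas~\ref{l:spline} and~\ref{l:low}, there is $N_0$ such that for $N\ge N_0$
the sequence $G$ is nondecreasing up to $T$, and $\De G>0$ on $[n_0+11,T]$. Take
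$d=N_0^2+12$. If $N<N_0$ or $n<n_0+11$, then $G(j)=0$. Otherwise
$G(n)>G(n-1)\ge G(j)$.

For $\ka>K_0$ we use induction on $\ell+m$. If $n\ge T-N$, apply
Lemma~\ref{l:gauss}(b), after conjugating if necessary. If $n<T-N$, separate the
cases $x_\ell=0$ and $x_\ell>0$, and in the second case delete a column of
height~$\ell$. This gives $G=G'+q^\ell G''$, for the data
$$
\bigl(\ell-1,\,m,\,J\setminus\{\ell\},\,r\bigr)\qquad\text{and}\qquad
\bigl(\ell,\,m-1,\,J\setminus\{\ell\},\,r-|J\cap\{\ell\}|\bigr).
$$
A term is omitted if it counts the empty set. In each datum $\ka$ drops by at most
one and $N$ does not grow. Also $T'\ge T-N/2$ and $\ell+T''\ge T$. So the
inductive hypothesis applies to both terms, and we add the two inequalities.
\end{proof}

\subsection{Ladders}
Fix $K_0,d,A$ as above. A \emph{block} is an interval
$\{(i-1)d+1,\ldots,id\}$, $i\ge1$, contained in~$J$. Write $\mathbf 1$ for the
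all-ones vector of length $d$, and $\mathbf e_i$ for the unit vectors. A block is
\emph{active} for $\la$ if the restriction $(u_1,\ldots,u_d)$ of $(x_y)$ to it
satisfies one of the following:
\begin{enumerate}
\item[(A)] $u_1,u_2\ge1$ and $u_1+u_2>d$;
\item[(B)] it equals $\mathbf e_i$, $\mathbf 1-\mathbf e_i$ or $\mathbf 1+\mathbf e_i$ for some $i$.
\end{enumerate}
The active vectors split into \emph{ladders}. In type (A), a ladder is obtained by
fixing $u_1+u_2,u_3,\ldots,u_d$. In type (B), there are three ladders, obtained by
letting $i$ vary. A ladder has $d'\ge d$ members. They have the same number of
columns and of occupied heights, and their sizes are $d'$ consecutive integers.

A \emph{defect} of $\la$ is an unoccupied height in $J$, or a column other than the
first one at each occupied height in~$J$. There are $|J|+m-2v_J\le k$ defects. An
active block contains a height, a column and a defect, so a partition counted by
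$G$ has at most $\ka$ active blocks.

Choose $K_1\ge\max(K_0,3d)$ so that Lemma~\ref{l:gauss} holds for $\ka\ge K_1$ with
$C=d+1$ and $\de=1/2$. Call $\la$ \emph{poor} if it has at most $K_1$ active
blocks. Let $D(n)$ be the number of poor partitions among those counted by $G(n)$.

\begin{lemma}\label{l:ladder}
For every datum and all $n\le T$, we have
$$
\De G(n)\ \ge\ N^{-A-1}\,\wh G(n)-2\wh D(n).
$$
\end{lemma}

\begin{proof}
The inequality is trivial for any set consisting only of poor partitions. So we
may assume $\ka>K_1$. By Lemma~\ref{l:gauss}(b), we may also assume $n<T-dN$. We
use induction on~$\ell$.

Let $[\ell'+1,\ell'+d]$ be the highest block, so that $\ell-\ell'\le2d$. Split the
partitions counted by $G$ into pieces, by fixing the entries $x_y$ above this block
and fixing either an inactive vector or a ladder in it. In a nonempty piece, the
entries $x_0,\ldots,x_{\ell'}$ range over the partitions counted by $G'$, for a
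datum $(\ell',m',J\cap[0,\ell'],r')$. The generating function of the piece is
$$
q^eG'\qquad\text{or}\qquad H=q^e(1+q+\ldots+q^{d'-1})\,G',
$$
where $e\ge\ell'(m-m')$ and $d\le d'\le N$. We have
$e+T'\ge\ell'm/2-N\ge T-dN$, so $n-e\le T'$.

The inequality to be proved is additive over the pieces. For a piece of the first
kind it holds by induction. If a piece of the second kind has $\ka'<K_0$, then all
its partitions are poor. If it has $\ka'\ge K_0$, then Lemma~\ref{l:long} gives
$$
\De H(n)=G'(n-e)-G'(n-e-d')\ \ge\ N^{-A}\,\wh{G'}(n-e)\ \ge\ N^{-A-1}\wh H(n).
\qedhere
$$
\end{proof}

\subsection{Poor partitions are rare}

\begin{lemma}\label{l:poor}
Let $\ell\le m$ and $\ka\to\infty$. For every fixed $B$ we have
$\wh D(n)=O(m^{-B})\,\wh G(n)$, uniformly for $n\ge n_0+m/4$.
\end{lemma}

\begin{proof}
Put $\ve=1/(10d)$ and $h=\min(\ell,k,\lfloor m^\ve\rfloor)$. The product in
Lemma~\ref{l:low} has at least $h$ factors $(1-q^i)^{-1}$ with $i\le h$. Using each
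of $h$ such parts at most $m/(4h^2)$ times, we get
\begin{equation}\label{e:lower}
\wh G(n)\ \ge\ \bigl(m/4h^2\bigr)^h\ \ge\ m^{(1-3\ve)h}.
\end{equation}

\emph{Case $h=\ell$.} A poor partition has at least $\ell/d-2-K_1$ inactive blocks,
and each has an entry at most~$d$. So
$|D|\le C^\ell(m+1)^{\ell-\ell/d+2+K_1}=m^{(1-1/d+o(1))h}$, and \eqref{e:lower}
gives the result.

\emph{Case $h=k$.} A partition is determined by the heights and kinds of its
defects. A block with exactly one defect is active. So the defects of a poor
partition lie in at most $k/2+K_1$ blocks, or at the $O(1)$ heights outside the
blocks. Hence $|D|\le C^km^{k/2+K_1}=m^{(1/2+o(1))h}$, which again suffices.

\emph{Case $h=\lfloor m^\ve\rfloor$.} Call a pair of consecutive blocks
\emph{plain} if its $2d$ entries are all $0$ or all~$1$. Put $R=m^{\ve/2}$. Consider
the partitions with at most $R$ nonplain pairs. Such a partition is determined by
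the positions and entries of these pairs, one bit for each of the remaining
stretches of blocks, and the entries outside the blocks. So there are $m^{O(R)}$
of them, which is negligible by \eqref{e:lower}.

Any other poor partition $\la$ has at least $R/2$ disjoint nonplain pairs. Divide
them into an upper and a lower half. We modify $\la$ in two steps, neither of which
decreases~$v_J$.

First we lower one column by at least $R/5$. If some pair in the upper half has an
entry at least $2$, move a column from there to height~$0$. Otherwise each of these
pairs contains both a $0$ and a~$1$. Then move a column from the highest of them to
an unoccupied height in the lowest of them.

Next, fix an integer $L$ and choose any $L$ pairs in the lower half. In each of them
we make the first block active, by moving boundedly many columns within the pair.
Let the pair contain $w\ge1$ columns. If $w>3d$, we can remove $d+1$ columns
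without emptying any height. Put them at the first two heights, at least one at
each; this gives type~(A). If $w\le3d$, make the first block equal to
$$
\mathbf e_1\ \ (w\le d),\qquad \mathbf 1-\mathbf e_1\ \ (d<w<2d),\qquad
\mathbf 1+\mathbf e_1\ \ (w\ge2d),
$$
and spread the other columns over as many heights of the second block as possible.
The pair then has $\min(w,2d)$ occupied heights, except that it has $2d-1$ when
$w=2d$. In that case it had at most $2d-1$ before, as it was not plain.

The second step changes the size by $O(1)$, so the result has size at most $|\la|$
for large~$m$. It has at most $K_1+2+2L$ active blocks, and every chosen pair begins
with one of them. So, given the result, there are $O(1)$ possibilities for the
chosen pairs and the second step, and $O(m^2)$ for the first step. Each $\la$ has at
least $cR^L$ choices. Hence the number of these $\la$ of size at most $n$ is
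$O(m^2R^{-L})\,\wh G(n)$. It remains to take $L$ large.
\end{proof}

\subsection{Proof of the Main Lemma}
We first show that, for every fixed $\de>0$, all regular data with $m$ large satisfy
\begin{equation}\label{e:mono}
\De G(n)\ge0\qquad\text{for } n\le n_J-\de m .
\end{equation}
Along a sequence of counterexamples we may assume that $\ka$ is fixed or tends to
infinity. Lemma~\ref{l:low} covers $n\le n_0+m/4$. For fixed $\ka$,
Lemma~\ref{l:spline} covers the rest, because $B_\ka'>0$ on $(-\ka/2,0)$. For
$\ka\to\infty$, Lemmas~\ref{l:ladder} and~\ref{l:poor} cover $n_0+m/4\le n\le T$,
and Lemma~\ref{l:gauss}(b) covers $n\ge T$. This proves \eqref{e:mono}.

Now take $K$ from Lemma~\ref{l:gauss} with $C=\de=1$. By \eqref{e:Bconc}, we can
choose $\de\in(0,1/5]$ so that $B_\ka''(x)<0$ for $|x|\le\frac12+2\de$ and all
$5\le\ka<K$. The middle inequality in \eqref{e:three} follows from
Lemma~\ref{l:spline} if $\ka<K$, and from Lemma~\ref{l:gauss}(a) otherwise. The
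first inequality is \eqref{e:mono}. The last one follows by complementation from
\eqref{e:mono} for $J=[0,\ell-1]$, with $\de/2$ in place of~$\de$. \qed

\section{The remaining rectangles}\label{s:special}

\noindent
From now on $J=[1,\ell]$ and $m$ is large. Note that $G_0=P_0$, $G_1=P_0-1$ and
$G_\ell=P_\ell=q^{\binom{\ell+1}2}\binom m\ell_q$.

\subsection{Cubics and quartics}
Let $\psi(t)=1,-1,0$ for $t\equiv0,1,2\pmod3$, respectively. Let $\epsilon_j=1$ for
even $j$ and $\epsilon_j=0$ for odd~$j$. Modulo $q^{2j+3}$ we have
$$
(1-q)\binom{j+3}3_q\equiv\frac1{(1-q^2)(1-q^3)}-\frac{q^{j+1}}{(1-q)(1-q^2)}\,.
$$
Hence, for $j-1\le t\le2j+2$,
\begin{equation}\label{e:cubic}
[q^t]\,(1-q)\binom{j+3}3_q=\frac{3j-2t+1}6+\frac{\psi(t)}3+\epsilon_j\frac{(-1)^t}2\,.
\end{equation}
For $t\le 2j$, the Cayley--Sylvester formula identifies $[q^t](1-q)\binom{j+4}4_q$
with the dimension of the covariants of the binary quartic of degree $j$ and order
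$4j-2t$. These covariants are generated by invariants of degrees $2$ and $3$ and by
covariants of orders $4,4,6$; see~\cite{GY}. So, for $j\ge2$,
\begin{equation}\label{e:quartic}
[q^{2j-1}]\,(1-q)\binom{j+4}4_q=0<[q^{2j}]\,(1-q)\binom{j+4}4_q .
\end{equation}

\subsection{Thin rectangles}
For $\ell=1$ the sequence is $f(0),f(1),\ldots,f(1)$. For $\ell=2$, each of
$G_0,G_1,G_2$ has $\De G(n)\ge0$ for $n\le m$ and $\De G(n)\le0$ for $n\ge m+2$.
By \eqref{e:mix}, the sequence $F_f$ is unimodal.

For $\ell=4$, formula \eqref{e:quartic} and symmetry give
$$
\De P_0(2m+1)<0=\De P_0(2m+2),\qquad \De P_4(2m+1)=0<\De P_4(2m+2).
$$
So $G_0+G_4$ is not unimodal.

Let $\ell=3$ and $\nu=\lceil3m/2\rceil$. For $m<n\le2m$, the number $E_1(n)$ counts
the divisors of $n$ among $2$ and~$3$. Since $G_2(n)=P_0(n)-E_1(n)$ for $n\ge1$,
formula \eqref{e:cubic} gives
$$
\De G_2(n)=\frac{3m-2n+1}6-\frac{2\psi(n)}3-\Bigl(1-\frac{\epsilon_m}2\Bigr)(-1)^n,
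\qquad m+2\le n\le2m .
$$
For $m\equiv0,1,3\pmod4$ this is negative at $n=\nu,\,\nu-2,\,\nu+1$, respectively,
and positive at the next integer. So $G_2$ is not unimodal.

For $m\equiv2\pmod4$, the values at $\nu-2,\ldots,\nu+3$ are $2,0,0,0,0,-2$, and
the periodic terms total at most $7/6$ in absolute value. Hence, in this range,
$\De G_2(n)\ge0$ for $n\le\nu$ and $\De G_2(n)\le0$ for $n>\nu$. The same holds for
$n\in\{m,m+1,2m+1\}$ by \eqref{e:cubic}, since $|\De E_1|\le3$. It holds for $n<m$
by raising an empty column, and for $n\ge2m+2$ by doing so in the complement. Thus
all of $G_0,\ldots,G_3$ have $\De G(n)\ge0$ for $n\le\nu$ and $\De G(n)\le0$ for
$n\ge\nu+2$, and $F_f$ is unimodal.

\subsection{Nearly square rectangles: counterexamples}
Suppose that $m-\ell\in\{0,2,4\}$, or that $m-\ell=3$ and $\ell$ is even. Then
$\De P_\ell(n)=0<\De P_\ell(n+1)$ for some $n$ within distance $3$ of the center
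$\ell(m+1)/2$. For $m=\ell$ this holds because $P_\ell$ is a monomial. For
$m=\ell+2$ it holds because $[q^t]\binom{\ell+2}2_q=\lfloor t/2\rfloor+1$ for
$t\le\ell$. In the other two cases it follows from \eqref{e:cubic}
and~\eqref{e:quartic}. On the other hand, $\De P_0(n)<0$ for
$\ell m/2+1\le n\le\ell m-1$ when $\ell,m\ge8$, by~\cite{PP2}. So $G_0+CG_\ell$ is
not unimodal for large~$C$.

Suppose that $m=\ell+1$, and put $\nu=\binom{\ell+1}2$. By \eqref{e:P} and
\eqref{e:IE},
$$
(1-q)\,G_{\ell-1}=q^{\nu-\ell}(1-q^\ell)\binom{\ell+2}2_q-(\ell-1)\,q^\nu(1-q^{\ell+1}).
$$
For $\ell\ge3$ we get $\De G_{\ell-1}(\nu)=\lfloor\ell/2\rfloor-\ell+1<0$ and
$\De G_{\ell-1}(\nu+1)=\lfloor(\ell-1)/2\rfloor>0$. So $G_{\ell-1}$ is not unimodal.

\subsection{End of the proof of Theorem~\ref{t:main}}
It remains to treat $m=\ell+3$ with $\ell$ odd. Put
$\nu=\ell m/2=\binom{\ell+1}2+\ell$. We show that every $G_r$ satisfies
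\eqref{e:three} with $a$ replaced by~$\nu$. By \eqref{e:mix}, this suffices.

For $r=\ell$, formula \eqref{e:cubic} gives $\De^2P_\ell(n)\in\{0,-1\}$ for
$\nu\le n\le\nu+\ell+2$. The other two inequalities hold because $P_\ell$ is
symmetric and unimodal about $\nu+\ell/2$.

For $r<\ell$ the datum is regular. By the Main Lemma, we only need to show that
$\De G_r(\nu)\ge0$. If $k$ is bounded, this follows from Lemma~\ref{l:spline}, since
$B_k'(-1/2)>0$. If $r\le0.45\,\ell$, then $|P_0-G_r|=O(m^{-10})|P_0|$ by
Lemma~\ref{l:typ}. Symmetry and Lemma~\ref{l:gauss}(a) give
$$
\De P_0(\nu)=-\tfrac12\De^2P_0(\nu+1)\ge\tfrac12m^{-5}|P_0|,
$$
and the claim follows.

Finally, let $r>0.45\,\ell$ and $k\to\infty$. Let $H$ count the partitions with
$v=r$, $x_0=0$ and $x_\ell>0$. These are exactly the partitions with
$v\ge r>v_{[0,\ell-1]}$, and their complements are exactly those with
$v_{[0,\ell-1]}\ge r>v$. Hence
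$$
G_r(\nu+1)-G_r(\nu-1)=H(\nu+1)-H(\nu-1).
$$
Deleting the first row and column shows that $H=q^{\ell+m-1}E_{r-1}$, where
$E_{r-1}$ refers to the $(\ell-1)\times(m-1)$ rectangle and $J=[0,\ell-2]$. By
Lemma~\ref{l:exact}, the mean of $H$ is $\nu+\ell m/(2r)$, which lies in
$[\nu+m/2,\nu+2m]$. So $H(\nu+1)>H(\nu-1)$ by \eqref{e:mode}. By concavity,
$2\De G_r(\nu)\ge\De G_r(\nu)+\De G_r(\nu+1)>0$. \qed

\section{Gamma function weights}\label{s:gamma}

\subsection{Proof of Theorem~\ref{t:gamma}(a)}
By Theorem~\ref{t:main} we may assume $m-\ell\le4$, and we may take $\ve\le1$. Write
$f=f_z$. In \eqref{e:mix}, the regular terms satisfy \eqref{e:three}. The other terms
have $k\le6$. They are supported in $|n-\ell m/2|\le4m$, and their total mass is
$O(m^6f(\ell))$.

Fix a large integer $j\ge12/\ve$. By Lemma~\ref{l:gauss} and complementation, each
$G_r$ with $r\le\ell-j$ satisfies the inequalities \eqref{e:three} with a margin of
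$m^{-5}|G_r|$ in the range $|n-\ell m/2|\le5m$. Here $|G_r|\ge|E_{\ell-j}|\ge cm^{2j}$.
The coefficients of these terms in \eqref{e:mix} add up to $f(\ell-j)$. Since
$f(v)/f(v-1)=1+(z-1)/v$, we have $f(\ell-j)\ge c\,m^{-(2-\ve)j}f(\ell)$. So the total
margin is at least $c\,m^{j\ve-5}f(\ell)\ge c\,m^7f(\ell)$. It absorbs the nonregular
terms, and $F_f$ satisfies \eqref{e:three}. \qed

\subsection{Proof of Theorem~\ref{t:gamma}(b)}
Put $\nu=\binom{m+1}2$ and $Q_j=P_{m-j}$. Then $Q_j$ is symmetric and unimodal about
$\nu-j/2$, and $Q_0=q^\nu$. By Vandermonde's identity,
$f_z(v)=\sum_r\binom{z-1}r\binom vr$. So $F_{f_z}$ is a positive multiple of
$$
S=\sum_{j=0}^m\omega_jQ_j,\qquad \omega_j=\prod_{i=0}^{j-1}\frac{m-i}{z-m+i}\,.
$$
We show that $\De S(\nu-1)<0<\De S(\nu)$.

By \eqref{e:P}, $|Q_j|=\binom mj\binom{m+j}j\le(m^2+m)^j/j!^2$. Hence
$\omega_j|Q_j|\le(u+O(u/m))^{2j}/j!^2$ for all $j$, and
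$\omega_j|Q_j|\sim u^{2j}/j!^2$ for $j\le\log^2m$. As $e^{2u}=m^{3/2}$, we obtain
\begin{equation}\label{e:mass}
\sum_j\omega_j|Q_j|=O(m^{3/2}),\qquad \sum_{j>\log^2m}\omega_j|Q_j|=o(1),\qquad
\omega_{\lfloor u\rfloor}|Q_{\lfloor u\rfloor}|\ge\frac{c\,m^{3/2}}u\,.
\end{equation}
For fixed $j\ge1$, partial fractions show that the coefficients of $Q_j$ are
$O(m^{2j-1})$. They also give $\De Q_1(n)=O(1)$ and $\De Q_2(n)=O(m^2)$.

For larger $j$ we use $Q_j=\sum_{i\le j}\binom{m-i}{j-i}E_{m-i}$, where
$|E_{m-i}|=\binom mi^2$. The terms with $i<j/2$ have total mass at most $jm^{3j/2}$,
whereas $|Q_j|\ge(m/j)^{2j}$. For $j\le\log^2m$, the other terms are described by
Lemma~\ref{l:exact}, with $\si\asymp m\sqrt j$ and mean $\nu+O(j)$. So there is a
constant $j_0$ such that, for $j_0\le j\le\log^2m$,
\begin{equation}\label{e:Qj}
|\De Q_j(\nu)|\le C\,|Q_j|\,m^{-2},\qquad
\De^2Q_j(\nu-1)\le-c\,|Q_j|\,m^{-3}j^{-3/2}.
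\end{equation}
Separating the ranges $1\le j<j_0$, $j_0\le j\le\log^2m$ and $j>\log^2m$, we get
$$
\De S(\nu)=1+O(u^{2j_0}/m)+O(m^{-1/2})+o(1)>0 .
$$
In $\De S(\nu-1)$, the term $j=0$ vanishes, the terms $j=1,2$ are $O(u^4/m^2)$, and
all terms $j\ge3$ are nonpositive. For $j=\lfloor u\rfloor$ we have
$\De Q_j(\nu-2)\le0$, so $\De Q_j(\nu-1)\le\De^2Q_j(\nu-1)$. By \eqref{e:mass} and
\eqref{e:Qj},
$$
\De S(\nu-1)\le O(u^4/m^2)-c\,m^{-3/2}u^{-5/2}<0 .
$$
Thus $S$ is not unimodal. \qed

\section{Final remarks}\label{s:fin}

\subsection{}
We have not computed $m_0$, so Theorem~\ref{t:main} leaves finitely many rectangles
undecided. It contains the unimodality in \cite[Theorem~1.1]{PP1} for the rectangles
it lists, whereas that theorem holds for every rectangle. Section~\ref{s:special}
shows that no theorem for all monotone weights can hold for every rectangle.

\subsection{}
Several ingredients have precedents. Combining a recurrence with an analytic estimate
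near the center is the method of Odlyzko and Richmond~\cite{OR} and
Almkvist~\cite{Alm}. Lemma~\ref{l:long} follows it, with long steps replacing the
verification of initial cases. Lemma~\ref{l:exact} is an analogue of the local limit
theorem for $q$-multinomial coefficients in~\cite{CJZ}, and its first step uses the
conditioning method of~\cite{Hol}. The limit shape of $\binom{\ell+m}\ell_q$ for fixed
$\ell$ is studied in~\cite{SZ}. The last case of Lemma~\ref{l:poor} is in the spirit
of Kesten's pattern theorem~\cite{Kes}.

\subsection{}
It is remarked in \cite[\S7.6]{PP1} that the conjecture for integer $z$ follows from
the main theorem there. However, for $z\ge2$ the weight $f_z$ is a combination of
several weights $\binom vr$, whose sequences have different centers, and the
counterexample in Theorem~\ref{t:gamma}(b) has integer~$z$. We have not decided for
which $z$ the conjecture holds when $\ell\in\{3,4\}$ or $1\le m-\ell\le4$, beyond the
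cases covered by the two theorems.

\subsection{}
For which $s$ is $E_s$ itself unimodal? In its range of $s$, Lemma~\ref{l:exact}
gives the answer near the center. Our argument for the tails does not apply, because
the induction reaches large rectangles in which exactly one or two corners are
prescribed. We leave this question open.

\end{document}
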